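\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}

\title[Pseudo-Anosovs of the parabola surface]{Pseudo-Anosovs of the parabola surface:\\ Asymptotics from a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper found the exact asymptotics of intersection numbers under a hyperbolic affine automorphism of the infinite translation surface built from two polygonal parabolas. He deduced that cylinders mix at the rate $n^{-3/2}$. We give a short proof of both theorems with the same constants. The hyperbolic geometry in the original argument is replaced by one elementary inequality, which holds because a certain trace is a sum of products of the functions $\sin k\theta/\sin\theta$.
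\end{abstract}

\maketitle

\section*{Introduction}

Veech's double regular polygons \cite{V} are closed translation surfaces with many affine symmetries. After an affine normalization, they converge to a surface $\bP_1$ of infinite area as the number of sides grows \cite{H1}. To build $\bP_1$, let $Q^+$ be the convex hull of the points $p_j=(j,j^2)$, $j\in\Z$, let $Q^-=-Q^+$, and glue each edge $[p_j,p_{j+1}]$ to $[-p_{j+1},-p_j]$ by translation. We call the resulting saddle connection $\sigma_j$ and orient it from $p_j$ to $p_{j+1}$. The vertices form a set $\Sigma$ of two singularities, and we put $\bP_1^\circ=\bP_1\smallsetminus\Sigma$.

The symmetries of $\bP_1$ are described by the group $\sG=(\Z/2*\Z/2*\Z/2)\times\Z/2$. For $c\in\R$, let $\rho_c$ be the representation of $\sG$ sending its four generators to
\[
A_c=\begin{bmatrix}-1&0\\0&1\end{bmatrix},\quad
B_c=\begin{bmatrix}-1&2\\0&1\end{bmatrix},\quad
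C_c=\begin{bmatrix}-c&c-1\\-c-1&c\end{bmatrix}
\quad\text{and}\quad -I.
\]
Every affine automorphism $\phi$ of $\bP_1$ has derivative $D\phi=\rho_1(g)$ for some $g\in\sG$. Suppose $\phi$ is \emph{hyperbolic}, meaning that the eigenvalues of $D\phi$ have different absolute values. We allow $\phi$ to reverse orientation. For $c$ near $1$, the matrix $\rho_c(g)$ has an expanding eigenvalue $\lambda_c$ and a projection $P_c$ onto its expanding line along its contracting line. Both are real analytic in $c$. Set
\[
\beta=\frac1{\lambda_1}\Big[\frac{d}{dc}\lambda_c\Big]_{c=1}.
\]

\begin{theorem}[{Hooper \cite[Theorem 1]{H2}}]\label{thm:mixing}
The number $\beta$ is positive, and any two cylinders $\sA$ and $\sB$ in $\bP_1$ satisfy
\[
\Area\big(\phi^n(\sA)\cap\sB\big)\sim
\frac{\Area(\sA)\Area(\sB)}{4\sqrt{2\pi}\,(\beta n)^{3/2}}
\qquad\text{as }n\to\infty.
\]
\end{theorem}

This comes from a finer statement about homology, which is the central result of \cite{H2}. The classes $\sigma_j$ are a basis of $H_1(\bP_1,\Sigma;\R)$, so we can define linear maps $\hol_c:H_1(\bP_1,\Sigma;\R)\to\R^2$, polynomial in $c$, by
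\begin{equation}\label{eq:hol}
\hol_c\sigma_j=(C_cA_c)^j\begin{bmatrix}1\\1\end{bmatrix},
\qquad\text{where }C_cA_c=\begin{bmatrix}c&c-1\\c+1&c\end{bmatrix}.
\end{equation}
These are the edge vectors of Hooper's deformed polygons, so $\hol_c$ is his deformation holonomy. At $c=1$ it is the usual holonomy. With $(x,y)\wedge(x',y')=xy'-yx'$, put
\begin{equation}\label{eq:cap}
\gamma\cap\sigma=\frac1{2\pi}\int_0^\pi
\big(\hol_{\cos t}\gamma\wedge\hol_{\cos t}\sigma\big)(1-\cos t)\,dt.
\end{equation}
We will see that $H_1(\bP_1^\circ;\R)$ embeds in $H_1(\bP_1,\Sigma;\R)$, and that \eqref{eq:cap} is the algebraic intersection number whenever $\gamma\in H_1(\bP_1^\circ;\R)$.

\begin{theorem}[{Hooper \cite[\S3.5]{H2}}]\label{thm:main}
Let $\gamma,\sigma\in H_1(\bP_1,\Sigma;\R)$ be non-zero. The analytic function $f(c)=(P_c\hol_c\gamma)\wedge\hol_c\sigma$ is not identically zero near $c=1$. If $\kappa(c-1)^k$ is the first non-zero term of its Taylor series there, then
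\[
\lim_{n\to\infty}\frac{n^{k+3/2}}{\lambda_1^n}\big(\phi_*^n(\gamma)\cap\sigma\big)
=\frac{(-1)^k\,\Gamma(k+\frac32)\,\kappa\sqrt2}{4\pi\,\beta^{k+3/2}}.
\]
\end{theorem}

In \cite{H2}, the results on dissipativity and on the attraction of curves and homology classes are deduced from these two theorems. We do not revisit those deductions.

We keep Hooper's plan, which is to show that the integral \eqref{eq:cap} for $\phi_*^n(\gamma)\cap\sigma$ concentrates at $c=1$. The difficulty is to prove that the spectral radius of $\rho_c(g)$ on $[-1,1]$ is largest only at $c=1$, and that $\beta>0$. In \cite[\S2]{H2} the first fact is obtained by unfolding billiard paths in hyperbolic triangles and comparing cross ratios in the Klein model. The second needs a separate computation with the metric tensor. Here both are read off from the inequality
\[
\big|\tr\rho_c(g^2)\big|\le\tr\rho_1(g^2)-\tfrac14(1-c)\qquad(-1\le c\le1),
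\]
which we prove by multiplying $2\times2$ matrices.

The rest of the argument also becomes shorter. Triangularizing $\rho_c(g)$ replaces the uniform power bound of \cite[\S2]{H2} and its special treatment of parabolic parameters. Dominated convergence replaces Erd\'elyi's theorem. We compute the action on homology directly, so we need neither the deformed surfaces nor the isotopies between their automorphisms.

Formula \eqref{eq:cap}, Proposition \ref{prop:action}, the non-vanishing of $f$ and the area formula \eqref{eq:area} are due to Hooper, and all are proved below. Theorem \ref{thm:mixing} goes back to his preprint \cite{H0}. Writing conjugacy classes as products of non-negative matrices with entries $\sin(k\pi/q)/\sin(\pi/q)$ is a known device for Hecke triangle groups; see \cite{SS,HR}. Bogomolny and Schmit \cite{BS} use similar matrices and show that Galois conjugation shortens periodic orbits for those groups. This is the closest algebraic relative of our inequality that we know. We adapt the device to get a bound on a whole interval of parameters, with a gain that is linear in $1-c$.

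\subsection*{Organization of article}
\begin{itemize}
\item In \S\ref{sect:background} we fix conventions and state the one fact about $\bP_1$ that we quote.
\item In \S\ref{sect:trace} we prove the trace inequality and draw its consequences for eigenvalues.
\item In \S\ref{sect:surface} we compute intersection numbers and the action of the affine group on homology. We then prove Theorems \ref{thm:main} and \ref{thm:mixing}.
\end{itemize}

\section{Background and notation}\label{sect:background}

Homology classes are represented by finite chains. A crossing counts positively toward the algebraic intersection number of $\gamma$ with $\sigma$ when $\gamma$ passes from the left of $\sigma$ to its right. A \emph{cylinder} is an annulus of finite positive height swept out by parallel closed geodesics, which we call its \emph{core curves}. It need not be maximal. We write $a_n\sim b_n$ when $a_n/b_n\to1$.

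The following published result is already implicit in the notation $D\phi=\rho_1(g)$.

\begin{theorem}[{\cite[Theorem 3 and Proposition 5]{H1}}]\label{thm:veech}
The derivative is an isomorphism from the group of affine automorphisms of $\bP_1$ onto $\rho_1(\sG)$.
\end{theorem}

From now on $\phi$ and $g$ are fixed as in the introduction, and $M_c=\rho_c(g)$. The entries of $M_c$ lie in $\Z[c]$, and its determinant is a constant $\pm1$. Its spectral radius $r(c)\ge1$ is a continuous function of $c$.

\section{Traces in the deformed group}\label{sect:trace}

The estimate needed for the asymptotics is the following.

\begin{lemma}\label{lem:eigenvalue}
We have $r(c)<|\lambda_1|$ for $-1\le c<1$, and $\beta>0$.
\end{lemma}

We deduce it from a bound on the polynomial $\tau(c)=\tr(M_c^2)$.

\begin{proposition}\label{prop:trace}
For $-1\le c\le1$ we have $|\tau(c)|\le\tau(1)-\frac14(1-c)$.
\end{proposition}

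\begin{proof}
Write $c=\cos2\theta$ with $0\le\theta\le\frac\pi2$, and let $s=2\cos\theta$, so that $s^2=2+2c$. In the basis $(2/s,0)$, $(1,1)$, the matrices $A_c$, $B_c$ and $C_c$ become
\[
A=\begin{bmatrix}-1&-s\\0&1\end{bmatrix},\qquad
B=\begin{bmatrix}-1&0\\0&1\end{bmatrix},\qquad
C=\begin{bmatrix}1&0\\-s&-1\end{bmatrix}.
\]
We may compute $\tau$ with these matrices, and by continuity we may do so at $s=0$ too. There they are diagonal with entries $\pm1$, so $\tau(-1)=2$. Since $\tau(1)=\lambda_1^2+\lambda_1^{-2}>2$, the function $\tau$ is not constant.

Let $[k]=\sin k\theta/\sin\theta$, with $[k]=k$ at $\theta=0$, and set
\[
J=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
N_k=\begin{bmatrix}{[k+1]}&{[k]}\\{[k]}&{[k-1]}\end{bmatrix}.
\]
The matrix $-AJ$ has trace $s$ and determinant $1$. Hence the sequences $-B(-AJ)^k$ and $N_k$ both satisfy $X_{k+1}=sX_k-X_{k-1}$. They agree for $k=0,1$, so they are equal. Now $C=JAJ$, so the alternating word $ACA\cdots$ of length $k$ is $(AJ)^kJ^k$, and the word $CAC\cdots$ is its conjugate by $J$. Since $BJ=-JB$, every alternating word $W$ in $A$ and $C$ of length $k$ satisfies
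\begin{equation}\label{eq:block}
BW=\pm N_kJ^k\qquad\text{or}\qquad BW=\pm JN_kJ^{k+1}.
\end{equation}

Conjugating $g$ or changing its sign does not affect $\tau$, so we may take $g$ to be a cyclically reduced word in $A$, $B$ and $C$. This word is not the involution $B$. Nor is it a word in $A$ and $C$ alone, because $A_1$ and $C_1$ are lower triangular with diagonal entries $\pm1$. After a cyclic permutation it therefore reads $BW_1\cdots BW_m$, where each $W_i$ is a non-empty alternating word in $A$ and $C$. By \eqref{eq:block}, its square is a product of copies of $J$ and of matrices $N_k$ with $k\ge1$, with no sign in front. Expanding the trace and using $[0]=0$ and $[1]=1$, we find that
\[
\tau\ \text{ is a sum of products }\ [k_1]\cdots[k_l]\ \text{ with $l\ge0$ and all $k_i\ge2$.}
\]
At least one product has $l\ge1$, because $\tau$ is not constant.

The identity $[k]=[k-1]\cos\theta+\cos(k-1)\theta$ gives $|[k]|\le k$ by induction. It then gives
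\[
|[k]|\le(k-1)\cos\theta+1\le k-(1-\cos\theta)\qquad\text{for }k\ge2.
\]
So each product is bounded in absolute value by its value at $\theta=0$, and a product with $l\ge1$ falls short of that value by at least $1-\cos\theta$. Finally, $1-c=2(1-\cos^2\theta)\le4(1-\cos\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eigenvalue}]
The real matrix $M_c^2$ has determinant $1$, so $r(c)^2+r(c)^{-2}=\max\{2,|\tau(c)|\}$. For $-1\le c<1$ this is less than $\tau(1)=\lambda_1^2+\lambda_1^{-2}$, which proves the first claim. The proposition also gives $\tau'(1)\ge\frac14$. Differentiating $\tau=\lambda_c^2+\lambda_c^{-2}$ at $c=1$ yields $2\beta(\lambda_1^2-\lambda_1^{-2})\ge\frac14$, so $\beta>0$.
\end{proof}

\section{Dynamics on the parabola surface}\label{sect:surface}

\subsection{Homological bases}
The surface $\bP_1$ deformation retracts onto the graph $\bigcup_j\sigma_j$, so the $\sigma_j$ are a basis of $H_1(\bP_1,\Sigma;\Z)$. Likewise $\bP_1^\circ$ deformation retracts onto the dual graph, which has a vertex in each of $Q^\pm$ and an edge across each $\sigma_j$. Thus $H_1(\bP_1^\circ;\Z)$ has a basis of loops $\eta_j$, where $\eta_j$ runs in $Q^+$ from the midpoint of $\sigma_{j-1}$ to the midpoint of $\sigma_j$ and returns in $Q^-$.

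Since $Q^+$ lies to the left of each edge, the algebraic intersection number of $\eta_j$ with $\sigma_k$ is $\delta_{k,j}-\delta_{k,j-1}$. Pushing $\eta_j$ onto the edges shows that its class in $H_1(\bP_1,\Sigma;\Z)$ is $\sigma_{j-1}+\sigma_j$. These classes are linearly independent, so we regard $H_1(\bP_1^\circ;\R)$ as a subspace of $H_1(\bP_1,\Sigma;\R)$.

\subsection{Holonomy and intersection}
For $c=\cos t$ with $0<t<\pi$ we have
\begin{equation}\label{eq:trig}
\hol_c\sigma_j=\left(\frac{\cos(j+\frac12)t}{\cos\frac t2},\ \frac{\sin(j+\frac12)t}{\sin\frac t2}\right),
\qquad
\hol_c\eta_j=2\big(\cos jt,\ \cot\tfrac t2\,\sin jt\big).
\end{equation}
Indeed, both sides of the first formula satisfy $h_{j+1}+h_{j-1}=2c\,h_j$, and they agree for $j=0$ and $j=-1$. The second follows by adding two consecutive cases of the first.

\begin{lemma}\label{lem:integral}
If $\gamma\in H_1(\bP_1,\Sigma;\R)$ is non-zero, then $c\mapsto\hol_c\gamma$ is a non-zero element of $\R[c]^2$. If $\gamma\in H_1(\bP_1^\circ;\R)$, then \eqref{eq:cap} is the algebraic intersection number of $\gamma$ with $\sigma$.
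\end{lemma}

\begin{proof}
The map $(x,y)\mapsto x\cos\frac t2+iy\sin\frac t2$ sends $\hol_c\sigma_j$ to $e^{i(j+1/2)t}$. These functions of $t$ are linearly independent, which proves the first claim. For the second, it is enough to take $\gamma=\eta_j$ and $\sigma=\sigma_k$. By \eqref{eq:trig}, the integrand in \eqref{eq:cap} is then
\[
4\sin\big((k-j+\tfrac12)t\big)\sin\tfrac t2=2\cos\big((k-j)t\big)-2\cos\big((k-j+1)t\big).
\]
So \eqref{eq:cap} equals $\delta_{k,j}-\delta_{k,j-1}$, as required.
\end{proof}

\subsection{The action of affine automorphisms}

\begin{proposition}\label{prop:action}
For every $\gamma\in H_1(\bP_1,\Sigma;\R)$ and every $c$, we have $\hol_c\phi_*(\gamma)=M_c\hol_c\gamma$.
\end{proposition}

\begin{proof}
This identity is preserved by composition and inversion, and by Theorem \ref{thm:veech} an automorphism is determined by its derivative. So it suffices to check it on the classes $\sigma_j$ for four automorphisms corresponding to $-I$, $A_c$, $C_cA_c$ and $B_cA_c$. Write $\hol_c\sigma_j=(x_j,y_j)$. By \eqref{eq:trig}, $x_{-j-1}=x_j$ and $y_{-j-1}=-y_j$.

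Rotation by $\pi$ swaps $Q^+$ with $Q^-$ and sends $\sigma_j$ to $-\sigma_j$. This settles $-I$.

Reflection in the vertical axis sends $\sigma_j$ to $-\sigma_{-j-1}$, whose holonomy is $(-x_j,y_j)$. This settles $A_c$.

Apply $(x,y)\mapsto(x+1,2x+y+1)$ to $Q^+$, and apply its conjugate by $-I$ to $Q^-$. The resulting automorphism has derivative $C_1A_1$ and sends $\sigma_j$ to $\sigma_{j+1}$. By \eqref{eq:hol}, this settles $C_cA_c$.

It remains to treat the shear $B_cA_c:(x,y)\mapsto(x+2y,y)$. For $j\ge0$, the parts of $Q^\pm$ where $j^2\le|y|\le(j+1)^2$ form a horizontal cylinder of height $2j+1$ and circumference $2(2j+1)$. The shear is therefore the derivative of a simultaneous Dehn twist in these cylinders. The rightward core curve of the $j$-th cylinder has class $\alpha_j=\sum_{|i|\le j}\eta_i$. The edge $\sigma_j$ crosses this cylinder upward and $\sigma_{-j-1}$ crosses it downward, so the twist sends them to $\sigma_j+\alpha_j$ and $\sigma_{-j-1}-\alpha_j$. By \eqref{eq:trig},
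\[
\hol_c\alpha_j=\Big(2\sum_{|i|\le j}\cos it,\ 0\Big)=(2y_j,0)=-(2y_{-j-1},0).
\]
Thus the twist adds $(2y_k,0)$ to $\hol_c\sigma_k$ for every $k\in\Z$.
\end{proof}

\subsection{Asymptotics of algebraic intersections}
The next lemma keeps the leading coefficients from vanishing.

\begin{lemma}\label{lem:irrational}
No non-zero vector in $\Z^2$ is an eigenvector of $M_1$. No non-zero vector in $\R[c]^2$ lies in the expanding line of $M_c$ for all $c$ near $1$, and the same holds for the contracting line.
\end{lemma}

\begin{proof}
Let $R$ be $\Z$ or $\R[c]$, respectively. The eigenvalue of such a vector would lie in the fraction field of $R$. It is a root of the characteristic polynomial, which is monic over $R$ with constant term $\pm1$. By the rational root theorem it is a unit of $R$. For $R=\Z$ this contradicts hyperbolicity. For $R=\R[c]$ it makes one of the eigenvalues $\lambda_c$, $\pm\lambda_c^{-1}$ constant, which contradicts $\beta>0$.
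\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_c=\hol_c\gamma$ and $w_c=\hol_c\sigma$. By Lemma \ref{lem:integral} these are non-zero elements of $\R[c]^2$. We have $f(c)=P_cv_c\wedge(I-P_c)w_c$. The two factors are analytic and lie in transverse lines, and by Lemma \ref{lem:irrational} neither vanishes identically. Hence $f$ does not vanish identically.

Use Proposition \ref{prop:action} and substitute $c=\cos t$ in \eqref{eq:cap}. This gives
\[
\phi_*^n(\gamma)\cap\sigma=\frac1{2\pi}\int_{-1}^1\big(M_c^nv_c\wedge w_c\big)\sqrt{\frac{1-c}{1+c}}\,dc.
\]
Since $\beta>0$, we can choose $\epsilon\in(0,1)$ so that on $[1-\epsilon,1]$ the matrix $M_c$ is hyperbolic and
\[
0<\lambda_c/\lambda_1\le e^{-\beta(1-c)/2}.
\]
On this interval, $M_c^nv_c\wedge w_c=\lambda_c^nf(c)+O(1)$ uniformly.

Let $\xi$ be the maximum of $r$ on $[-1,1-\epsilon]$. By Lemma \ref{lem:eigenvalue}, $1\le\xi<|\lambda_1|$. Putting $M_c$ in triangular form by a unitary change of basis gives $\|M_c^n\|\le\xi^n+n\xi^{n-1}\|M_c\|$ on that interval. Therefore
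\[
\phi_*^n(\gamma)\cap\sigma=\frac1{2\pi}\int_{1-\epsilon}^1\lambda_c^nf(c)\sqrt{\frac{1-c}{1+c}}\,dc+O(n\xi^n).
\]
Multiply by $n^{k+3/2}\lambda_1^{-n}$. The error term tends to zero, and with $c=1-u/n$ the main term becomes
\[
\frac1{2\pi}\int_0^{n\epsilon}\Big(\frac{\lambda_{1-u/n}}{\lambda_1}\Big)^{n}\,
n^kf\Big(1-\frac un\Big)\sqrt{\frac{u}{2-u/n}}\;du.
\]
The integrand converges pointwise to $e^{-\beta u}\kappa(-u)^k\sqrt{u/2}$. Its absolute value is at most a constant times $e^{-\beta u/2}u^{k+1/2}$. By dominated convergence, the limit is
\[
\frac{(-1)^k\kappa}{2\sqrt2\,\pi}\int_0^\infty e^{-\beta u}u^{k+1/2}\,du
=\frac{(-1)^k\,\Gamma(k+\frac32)\,\kappa\sqrt2}{4\pi\,\beta^{k+3/2}}.\qedhere
\]
\end{proof}

\subsection{Asymptotics of cylinder intersections}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Lemma \ref{lem:eigenvalue} gives $\beta>0$. Let $\gamma$ and $\sigma$ be the classes of core curves of $\sA$ and $\sB$. Their holonomies $v=\hol_1\gamma$ and $w=\hol_1\sigma$ are non-zero vectors in $\Z^2$, so Lemma \ref{lem:irrational} shows that $\kappa=P_1v\wedge w\ne0$. Put $v_n=M_1^nv$. Then $v_n\wedge w\sim\kappa\lambda_1^n$. Theorem \ref{thm:main} applies with $k=0$, and since $\Gamma(\frac32)=\frac12\sqrt\pi$ it gives
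\[
\phi_*^n(\gamma)\cap\sigma\sim\frac{\kappa\lambda_1^n}{4\sqrt{2\pi}\,(\beta n)^{3/2}}.
\]

For large $n$ the cylinders $\phi^n(\sA)$ and $\sB$ are not parallel. All crossings of their core curves then have the same sign, so each core curve of one meets each core curve of the other exactly $m=|\phi_*^n(\gamma)\cap\sigma|$ times. Send each point of $\phi^n(\sA)\cap\sB$ to its pair of heights in the two cylinders. Away from the boundaries, this map is $m$-to-one with constant Jacobian $|v_n\wedge w|/(|v_n||w|)$. Since $\phi$ preserves area, its target is a rectangle of area $\Area(\sA)\Area(\sB)/(|v_n||w|)$. Hence
\begin{equation}\label{eq:area}
\Area\big(\phi^n(\sA)\cap\sB\big)=\frac{|\phi_*^n(\gamma)\cap\sigma|}{|v_n\wedge w|}\,\Area(\sA)\Area(\sB).
\end{equation}
Substituting the two asymptotic formulas above proves the theorem.
\end{proof}

\end{document}
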